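# A mutation formula for friezes of every Dynkin type

Claude

*Autonomous unpublished manuscript*

**Abstract.** Formulas that express a mutated frieze through the entries of the original frieze are known in types $A$ and $D$. We prove one closed formula, with no case distinctions, for all Dynkin types, including $E_6,E_7,E_8$ and $F_4$. It also applies to integral friezes that do not come from a cluster. It is a special case of an identity comparing any two positive friezes attached to a symmetrizable generalized Cartan matrix.

## 1. Introduction

Setting the variables of a cluster $T$ equal to $1$ gives a frieze $f_T$, called *unitary*. The mutation problem asks for the entries of $f_{\mu_kT}$ in terms of the entries of $f_T$.

**Previous results.** Baur, Faber, Gratz, Serhiyenko and Todorov [BFGST] solved the problem in type $A$, with one formula for each of four regions. Garcia Elsener and Serhiyenko [GS] solved it for unitary friezes of type $D$. They use five regions in an auxiliary pattern, and the fifth region requires four further applications of their theorem. Types $B$, $C$ and $G_2$ can be reached from these results by folding and iterating. To my knowledge, no such formula was known in types $E$ and $F_4$, or for non-unitary friezes.

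There are also formulas that compute cluster variables afresh from a seed. Yang and Zelevinsky [YZ] express them as generalized minors in all finite types, for an *acyclic* initial seed. See [RSW] for Kac–Moody groups and [SHL] for applications to friezes. For arbitrary seeds there are formulas using perfect matchings in the surface case [MSW], and quiver Grassmannians in the skew-symmetric case [DWZ]. None of these takes the entries of a neighbouring frieze as input.

**What is new.**

- Theorem 1 solves the mutation problem for every Dynkin type, every cluster and every direction, by one formula. It includes non-unitary integral friezes and shows that their mutations are integral.
- Theorem 2 compares any two positive real friezes, for any symmetrizable generalized Cartan matrix. In Dynkin type it gives the Laurent expansion of every cluster variable in *every* seed, acyclic or not, as a monomial times one generalized minor.
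- Theorem 3 is an elementary supplement. It replaces the five cases of [GS] by one non-recursive sum of at most 16 terms.

Outside Dynkin type, Theorem 2 requires the chosen cluster to consist of variables that occur in the frieze. The results are closed identities; I do not claim that they are faster than recomputing a frieze by recursion.

The idea of deriving frieze relations from the determinantal identity of [FZ1] is taken from [YZ]. The operators $R_q$ below are the factors of Steinberg's cross-section [St]. The main new tool is a family of commuting self-adjoint operators attached to a frieze and a cluster.

## 2. Statement of results

### Friezes

Let $A=(a_{ij})$ be an indecomposable symmetrizable $n\times n$ generalized Cartan matrix. Write $\alpha_i$, $\omega_i$, $s_i$ for the simple roots, fundamental weights and simple reflections, with $\alpha_j(\alpha_i^\vee)=a_{ij}$. Let $[\beta:\alpha_i]$ be the coefficient of $\alpha_i$ in $\beta$. **Subscripts that refer to nodes of the diagram are read modulo $n$.**

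A *frieze* is a function $f:\mathbb Z\to\mathbb R_{>0}$ with
$$f(p-n)f(p)=1+\prod_{p-n<r<p}f(r)^{-a_{rp}}.\tag{1}$$
Its rows are the residue classes modulo $n$. In types $A$ and $D$ these are the usual frieze rules.

Let $\mathcal A$ be the coefficient-free cluster algebra whose initial seed $\Sigma_0$ has variables $X_{1-n},\dots,X_0$ and exchange matrix $B_0$. The $(i,j)$ entry of $B_0$ is $-a_{ij}$ for $i<j$ and $a_{ij}$ for $i>j$. Mutating cyclically gives seeds $\Sigma_r$, $r\in\mathbb Z$, with variables $X_{r-n+1},\dots,X_r$, and the $X_p$ satisfy (1). Friezes are therefore the homomorphisms $\mathcal A\to\mathbb R$ that are positive on cluster variables. A frieze is determined by its values on any one cluster, and these can be any positive numbers.

Put $w_0=1$ and $w_p=w_{p-1}s_p$ for $p\in\mathbb Z$. A *window* is an integer interval $W=[1-n,L]$, with $L\ge0$, such that $s_1s_2\cdots s_L$ is reduced.

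- In Dynkin type, renumbering the nodes only shifts the rows of a frieze. We number them so that one colour class of the bipartite diagram comes first, and we take $L$ to be the number of positive roots. Then $W$ is a window [B, Ch. V, §6, Ex. 2]. It contains each cluster variable exactly once (see Section 3).
- In infinite type every $L$ is allowed [Sp]. So any finite set of positions can be shifted into a window by a multiple of $n$.

Fix a window $W$ and a seed whose cluster is $\{X_q:q\in T\}$, with $T\subset W$. Let $B_T=(b_{kq})_{k,q\in T}$ be its exchange matrix. The *neighbours* of $k\in T$ are the $q$ with $b_{kq}\ne0$.

We use three integer-valued functions, all independent of the frieze.

- $\varepsilon(q,p)=-1$ if $q<p$, and $\varepsilon(q,p)=1$ if $q\ge p$.
- $\kappa(q,p)=[\omega_p-w_q^{-1}w_p\omega_p:\alpha_q]$.
- For $k\in T$, $e_k:W\to\mathbb Z$ is the unique function that is $1$ at $k$, is $0$ on $T\setminus\{k\}$, and is *additive*:
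$$e_k(p-n)+e_k(p)=-\sum_{p-n<r<p}a_{rp}\,e_k(r)\qquad(1\le p\le L).$$

Existence and uniqueness of $e_k$ are proved in Lemma 4.

### The minor

Let $\mathfrak g$ be the split real Kac–Moody algebra of $A$, with Chevalley generators $E_i,F_i$. Let $V_i$ be its irreducible module of highest weight $\omega_i$, with highest weight vector $v_i$, and put $V=\bigoplus_iV_i$. In Dynkin type, $V$ is finite-dimensional.

The pair $E_i,F_i$ defines $\varphi_i:SL_2(\mathbb R)\to GL(V)$. Put
$$x_i(z)=\exp(zE_i),\qquad y_i(z)=\exp(zF_i),\qquad h_i(z)=\varphi_i(\operatorname{diag}(z,z^{-1})).$$
Let $N_i$ act by the scalar $m_i$ on the weight space of $V_j$ of weight $\omega_j-\sum_lm_l\alpha_l$. For an operator $Z$, the *generalized minor* $\Delta_i(Z)$ is the coefficient of $v_i$ in the weight decomposition of $Zv_i$.

For a frieze $f$ and $t>0$, put
$$R_q=\varphi_q\begin{pmatrix}f(q)&-1\\1&0\end{pmatrix},\qquad R_q(t)=R_q\;t^{N_q}\,x_q\!\left(\frac{t-1}{f(q)}\right).$$
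For $p\in W$ and $\mathbf t=(t_q)_{q\in W}$, put
$$M_p(\mathbf t)=\Delta_p\Big((R_{1-n}\cdots R_{p-1})^{-1}\;R_{1-n}(t_{1-n})\cdots R_L(t_L)\;(R_{p+1}\cdots R_L)^{-1}\Big).$$
If all $t_q=1$, the product collapses to $R_p$ and $M_p=f(p)$. We always set $t_q=1$ for $q\notin T$.

### The theorems

Suppose that $f$ equals $1$ at $k\in T$ and at all neighbours of $k$. Define $\mu_kf$ to be the frieze that equals $2$ at $k$ and agrees with $f$ on $T\setminus\{k\}$. By the exchange relation, this interchanges the values $1$ and $2$ of $X_k$ and its mutation $X_k'$. In particular, $\mu_kf_T=f_{\mu_kT}$.

**Theorem 1.** *Let $A$ be of any Dynkin type, let $T$ be any cluster, and let $f$ be a frieze equal to $1$ at $k\in T$ and at its neighbours. For every $p\in W$,*
$$\boxed{\;(\mu_kf)(p)=2^{\,e_k(p)-\sum_{q\in T}\varepsilon(q,p)\,b_{kq}\,\kappa(q,p)}\;M_p(\mathbf t),\qquad t_q=2^{\,\varepsilon(q,p)\,b_{kq}}\quad(q\in T).\;}$$
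*The right side is a polynomial in the entries of $f$. It is unchanged if $T$ is replaced by another cluster containing $k$ and its neighbours. If $f$ is integral, so is $\mu_kf$.*

Thus one modifies only the factors at the neighbours of $k$, and then reads off one minor.

**Theorem 2.** *Let $A$ be of finite or infinite type, let $T\subset W$ be as above, and let $f,f'$ be any two friezes. For $k,q\in T$, put*
$$z_k=f'(k)/f(k),\qquad Y_q=\prod_{k\in T}z_k^{\,b_{kq}}.$$
*Then for every $p\in W$, with $M_p$ formed from $f$,*
$$f'(p)=\prod_{k\in T}z_k^{\,e_k(p)}\;\prod_{q\in T}t_q^{-\kappa(q,p)}\;M_p(\mathbf t),\qquad t_q=Y_q^{\,\varepsilon(q,p)}\quad(q\in T).\tag{2}$$

For $f=f_T$, the right side of (2) is a Laurent polynomial in the $z_k$ that agrees with $X_p$ at all positive points. It is therefore the Laurent expansion of $X_p$ in the cluster $T$.

For the last theorem, take an ideal triangulation of a once-punctured disk with boundary points $\mathbb Z/n$, together with its frieze of type $D_n$. For $i<j\le i+n$, let $m_{ij}$ be the entry of the curve running from $i$ to $j$ along the boundary. Let $r_j,\bar r_j$ be the entries of the plain and notched radii at $j$; these fill the last two rows. Thus $m_{i,i+1}=1$ and $m_{j,j+n}=r_j\bar r_j$. The $m_{ij}$ form the glued pattern of [GS].

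**Theorem 3.** *Flip an arc $a$, not the radius of a self-folded triangle, to $a'$. Let $\delta_l$ be the number of ends of $a'$ at the boundary point $l$, minus the number of ends of $a$ there. The new entries are*
$$m'_{ij}=\sum_{s\ge0}\ \sum_{i<l_1<\dots<l_s<j}\delta_{l_1}\cdots\delta_{l_s}\;m_{il_1}m_{l_1l_2}\cdots m_{l_sj},$$
*where the term with $s=0$ is $m_{ij}$. At most 16 terms are nonzero. The two triangulations share a radius, and if its boundary end is labelled $0$, then*
$$r'_0=1,\qquad \bar r'_0=m'_{0n},\qquad \bar r'_j=m'_{0j}+m'_{jn},\qquad r'_j=\bar r'_j/m'_{0n}\quad(0<j<n).$$

## 3. Roots and clusters

Write $\bar q=\max(q,0)$, so that $q\le\bar q<q+n$ for $q\in W$.

In the definition of $\kappa(q,p)$ we may replace $w_q$ by $w_r$ for any $q\le r<q+n$, and $w_p$ by $w_{r'}$ for any $p\le r'<p+n$. Indeed, for $j\ne i$ the reflection $s_j$ fixes $\omega_i$, and it changes any weight only by a multiple of $\alpha_j$. Together with periodicity, this gives
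$$\kappa(q,p)=0\ \text{ if }|p-q|<n,\qquad \kappa(q-n,p-n)=\kappa(q,p).\tag{3}$$

The weight $\omega_p+s_p\omega_p+\sum_{p-n<r<p}a_{rp}\omega_r$ vanishes on all coroots, so it is fixed by $w_q^{-1}w_{p-1}$. Hence
$$\kappa(q,p-n)+\kappa(q,p)+\sum_{p-n<r<p}a_{rp}\,\kappa(q,r)=\begin{cases}1&\text{if }q\equiv p\pmod n,\\0&\text{otherwise.}\end{cases}\tag{4}$$

Finally, put $\beta_p=w_{p-1}\alpha_p$ and
$$\eta(q,p)=\kappa(q,p)-\kappa(q,p-n)=[w_{\bar q}^{-1}\beta_p:\alpha_q].$$

We use the following known results on skew-symmetrizable cluster algebras.

**(C1)** [CL] The denominator vector of a non-initial cluster variable $X$ is nonnegative. Its entry at an initial variable is zero if that variable lies in a common cluster with $X$. The seeds containing a given set of cluster variables form a connected subgraph of the exchange graph.

**(C2)** [FZ4, (6.14)], [NZ, Theorem 1.2], with sign-coherence from [GHKK]. Let $G$ and $C$ be the matrices of $\mathbf g$-vectors and $\mathbf c$-vectors, relative to $\Sigma_0$, of a seed with exchange matrix $B$. Both are invertible over $\mathbb Z$, and
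$$GB=B_0C,\qquad C^{-1}=S^{-1}G^{\mathsf t}S.$$
Here $S$ is a positive diagonal matrix with $SB_0$ skew-symmetric.

Denominator vectors do not depend on coefficients. So by (C1), a cluster variable of $\mathcal A$ has a unique lift to principal coefficients, and hence a well-defined $\mathbf g$-vector.

**Lemma 4.**

(a) *If $q<p$ both lie in $T$ and $p\ge1$, then $\eta(q,p)=0$.*

(b) *The functions $e_k$ exist and are unique. For $1\le p\le L$,*
$$e_k(p-n)+e_k(p)=-\sum_{q\in T}b_{kq}\,\eta(q,p).$$

*Proof.* Identify the root lattice with $\mathbb Z^n$.

(a) Fix $0\le r\le L$, and let $\mathbf d_p$ be the denominator vector of $X_p$ relative to $\Sigma_r$. Then $\mathbf d_l=-\alpha_l$ for $r-n<l\le r$. By [FZ4, (7.7)],
$$\mathbf d_p=-\mathbf d_{p-n}+\max\Big(0,\,-\sum_{p-n<l<p}a_{lp}\mathbf d_l\Big),$$
with the maximum taken componentwise.

For $r<p\le L$, the root $\gamma_p=w_r^{-1}\beta_p=s_{r+1}\cdots s_{p-1}\alpha_p$ is positive. Expanding the reflections one at a time gives
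$$\gamma_p=\alpha_p-\sum_{r<l<p}a_{lp}\gamma_l\quad(p\le r+n),\qquad \gamma_p=-\gamma_{p-n}-\sum_{p-n<l<p}a_{lp}\gamma_l\quad(p>r+n).$$
Hence $\mathbf d_p=\gamma_p$ by induction. In the first case, the terms with $l\le r$ have support disjoint from the other terms, so the maximum removes them.

Now take $r=\bar q$ and apply (C1).

(b) Use principal coefficients $\mathbf y$ at $\Sigma_0$. In $\Sigma_{p-1}$, the off-diagonal entries of column $p$ are $a_{jp}\le0$, and those of row $p$ are $-a_{pj}\ge0$. Since $\beta_p>0$, the mutation rule for $\mathbf c$-vectors shows inductively that $\Sigma_p$ has $C$-matrix $w_p$ for $0\le p\le L$. The exchange relations are therefore
$$X_{p-n}X_p=\mathbf y^{\beta_p}+\prod_{p-n<r<p}X_r^{-a_{rp}}.$$
Taking degrees gives
$$\mathbf g_{p-n}+\mathbf g_p=-\sum_{p-n<r<p}a_{rp}\mathbf g_r=-B_0\beta_p.$$

So the coordinates of $p\mapsto\mathbf g_p$ form a basis of the additive functions. It follows that $e_k$ exists, is unique, and is the $k$-th coordinate of $G_T^{-1}\mathbf g_p$. By (C2),
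$$G_T^{-1}(\mathbf g_{p-n}+\mathbf g_p)=-B_TC_T^{-1}\beta_p.$$

Also by (C2), in any seed containing $X_q$, the row of $C^{-1}$ belonging to $X_q$ is a primitive integer vector and a positive multiple of $\mathbf g_q^{\mathsf t}S$. It therefore depends only on $X_q$. Computing it in $\Sigma_{\bar q}$ gives
$$(C_T^{-1}\beta_p)_q=[w_{\bar q}^{-1}\beta_p:\alpha_q]=\eta(q,p).\qquad\square$$

In Dynkin type, the case $r=0$ of the proof of (a) shows that the denominator vectors of the $X_p$, $p\in W$, run once through the almost positive roots. By [FZ2, Theorem 1.9], the window contains each cluster variable exactly once.

## 4. Frieze entries as squared lengths

### Preliminaries

Let $\mathcal G$ be the group generated by the $\varphi_i(SL_2(\mathbb R))$. By [K, Theorem 11.7], $V$ has a positive definite form $(\,,)$ with $E_i^*=F_i$ and $(v_i,v_i)=1$. The summands $V_i$ and their weight spaces are mutually orthogonal, and $\varphi_i(g)^*=\varphi_i(g^{\mathsf t})$.

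For $i\ne j$, $x_i$ commutes with $y_j$, and $N_i$ commutes with $\varphi_j(SL_2(\mathbb R))$. Each $N_i$ commutes with every $h_j$, and $t^{N_i}$ normalizes $\mathcal G$. Moreover,
$$h_j(t)x_i(z)h_j(t)^{-1}=x_i(t^{a_{ji}}z),\qquad h_j(t)y_i(z)h_j(t)^{-1}=y_i(t^{-a_{ji}}z),\qquad x_i(z)\,t^{N_i}=t^{N_i}x_i(tz).$$
Multiplying $2\times2$ matrices gives
$$R_q=y_q(1/z)\,h_q(z)\,x_q(-1/z),\qquad z=f(q).\tag{5}$$

We need the determinantal identity of [FZ1, Theorem 1.17] in the following form. If $Z=g\prod_j\tau_j^{N_j}$ with $g\in\mathcal G$ and $\tau_j>0$, then
$$\det\begin{pmatrix}(v_i,Zv_i)&(v_i,ZF_iv_i)\\(F_iv_i,Zv_i)&(F_iv_i,ZF_iv_i)\end{pmatrix}=\tau_i\prod_{j\ne i}(v_j,Zv_j)^{-a_{ji}}.\tag{6}$$

Here is a proof valid in all types. The operator $\prod_j\tau_j^{N_j}$ fixes each $v_j$ and multiplies $F_iv_i$ by $\tau_i$, so we may assume $Z=g$. The two sides of (6) are then the values of $(\xi,g\xi)$ for the unit vectors
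$$\xi=\tfrac1{\sqrt2}(v_i\otimes F_iv_i-F_iv_i\otimes v_i)\qquad\text{and}\qquad\xi=\bigotimes_{j\ne i}v_j^{\otimes(-a_{ji})}.$$
Both vectors are killed by all $E_l$, and they have the same eigenvalues for all coroots. For a monomial $u$ in the $E_l$ and $F_l$, the commutation relations determine $(\xi,u\xi)$ from these eigenvalues. By local nilpotence, $g$ acts on both vectors as one finite linear combination of such monomials. This proves (6).

### The inner product

Fix a frieze $f$. For $q\in\mathbb Z$ define, with factors in increasing order of $p$,
$$D_q=\prod_{q-n<p\le q}h_p(f(p)),\qquad U_q=\prod_{q-n<p\le q}x_p\Big(-\frac1{f(p)}\prod_{p<r\le q}f(r)^{-a_{rp}}\Big),\qquad J_q=U_q^*D_qU_q.$$

**Lemma 5.** $J_q=R_q^*J_{q-1}R_q$.

*Proof.* Write $x,y,h,\varphi$ for $x_q,y_q,h_q,\varphi_q$. Put
$$z=f(q),\qquad z_-=f(q-n),\qquad \rho=\prod_{q-n<r<q}f(r)^{-a_{rq}},$$
so that $zz_-=1+\rho$. There are $U,D$, involving only nodes other than $q$, such that
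$$U_{q-1}=x(-\rho/z_-)\,U,\qquad D_{q-1}=h(z_-)D,$$
$$U_q=h(z)^{-1}Uh(z)\,x(-1/z),\qquad D_q=h(z)D.$$
We have $Dx(c)=x(c/\rho)D$ and $Dy(c)=y(\rho c)D$. Using $zz_-=1+\rho$, we get
$$y(-\rho/z_-)\,h(z_-)D\,x(-\rho/z_-)=\varphi\begin{pmatrix}z_-&-1\\-\rho&z\end{pmatrix}D=x(-1/z)\,h(z)^{-1}D\,y(-1/z).$$
Since $U$ commutes with $y$ and $U^*$ commutes with $x$,
$$J_{q-1}=x(-1/z)\,U^*h(z)^{-1}DU\,y(-1/z).$$
By (5), $Uy(-1/z)R_q=h(z)U_q$. Therefore $R_q^*J_{q-1}R_q=U_q^*h(z)DU_q=J_q$. $\square$

Put $P_0=1$ and $P_q=P_{q-1}R_q$ for $q\in\mathbb Z$. By Lemma 5, the positive definite form
$$\langle v,v'\rangle=(P_q^{-1}v,\;J_qP_q^{-1}v')$$
does not depend on $q$. Each $K_q=P_qU_q^{-1}D_q^{-1/2}\in\mathcal G$ is an isometry from $(\,,)$ to $\langle\,,\rangle$.

Define $u_p=P_pv_p$. Since $\varphi_j(SL_2(\mathbb R))$ fixes $v_i$ for $j\ne i$, we have $u_p=P_rv_p$ whenever $p\le r<p+n$. Furthermore,
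$$J_pv_p=f(p)U_p^*v_p=f(p)v_p-F_pv_p=R_p^*v_p.$$
It follows that
$$\langle u_p,v\rangle=(v_p,P_{p-1}^{-1}v),\qquad\langle u_p,u_p\rangle=f(p),\qquad\langle u_p,u_{p-n}\rangle=1.\tag{7}$$

## 5. Commuting operators attached to a cluster

Put $H_q=K_qN_qK_q^{-1}$. This operator is self-adjoint for $\langle\,,\rangle$ and diagonalizable, with nonnegative integer eigenvalues.

Every factor of $U_q$ except the last commutes with $N_q$. So with $z=f(q)$, and using (5),
$$H_q=P_q\,x_q(1/z)N_qx_q(-1/z)\,P_q^{-1}=P_{q-1}\,y_q(1/z)N_qy_q(-1/z)\,P_{q-1}^{-1}.\tag{8}$$
The first expression gives
$$t^{H_q}=P_{q-1}\,R_q(t)\,P_q^{-1}.\tag{9}$$

Say that an eigenvalue *occurs* in a vector if the vector has a nonzero component in that eigenspace.

**Lemma 6.** *Let $p,q\in W$.*

(a) *The largest eigenvalue of $H_q$ occurring in $u_p$ is $\kappa(q,p)$.*

(b) *If $p\ge1$ and $q<p$, every eigenvalue of $H_q$ occurring in $u_p$ is at least $\kappa(q,p-n)$.*

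(c) *If $p\ge1$ and $q\ge p$, every eigenvalue of $H_q$ occurring in $u_{p-n}$ is at least $\kappa(q,p)$.*

*Proof.* Put $\dot s_l=\varphi_l\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, so that $R_l=x_l(f(l))\dot s_l$. For $0\le r\le r'\le L$, the word $s_{r+1}\cdots s_{r'}$ is reduced. Moving the $\dot s_l$ to the right therefore gives
$$P_r^{-1}P_{r'}=\nu\,\dot w,\tag{10}$$
where $\nu$ is a product of exponentials of positive real root vectors, and $\dot w$ is a $(\,,)$-orthogonal lift of $w_r^{-1}w_{r'}$. Applied to a weight vector, $\nu^{\pm1}$ adds only terms of strictly higher weight. In particular, $\nu^{\pm1}$ fixes each $v_i$.

Let $V_{\le m}$ be the sum of the eigenspaces of $N_q$ with eigenvalue at most $m$. It is preserved by $U_q$, $D_q$, $\nu$, the operators $R_{q+1},\dots,R_{\bar q}$, and their inverses. Hence the corresponding sum of eigenspaces of $H_q$ is $P_{\bar q}V_{\le m}$.

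(a) We have $P_{\bar q}^{-1}u_p=P_{\bar q}^{-1}P_{\bar p}v_p$. By (10), this has the form $\nu\dot wv_p$ if $\bar q\le\bar p$, and $\dot w^{-1}v_p$ otherwise. In both cases it has a nonzero component of weight $w_{\bar q}^{-1}w_{\bar p}\omega_p$, and all other components have higher weight. On that weight, $N_q$ acts by $\kappa(q,p)$.

(b) Here $\bar q\le p-1$. By (7) and (10),
$$\langle u_p,P_{\bar q}v\rangle=(v_p,\dot w^{-1}\nu^{-1}v)=(\dot wv_p,\nu^{-1}v).$$
The vector $\dot wv_p$ has weight $w_{\bar q}^{-1}w_{p-1}\omega_p$, so its $N_q$-eigenvalue is $\kappa(q,p-n)$. Thus $u_p$ is orthogonal to $P_{\bar q}V_{\le m}$ whenever $m<\kappa(q,p-n)$. Since $H_q$ is self-adjoint, (b) follows.

(c) By (10), $P_{q-1}^{-1}u_{p-n}=P_{q-1}^{-1}P_{p-1}v_p$ is a weight vector of weight $w_{q-1}^{-1}w_{p-1}\omega_p$. Its $N_q$-eigenvalue is $\kappa(q-n,p-n)=\kappa(q,p)$. The operator $y_q(-1/z)$ does not lower $N_q$-eigenvalues. Now use the second expression in (8). $\square$

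In particular, (a) and (3) give
$$H_qu_p=0\qquad\text{for }p,q\in W\text{ with }|p-q|<n.\tag{11}$$

**Lemma 7.** *The operators $H_q$, $q\in T$, commute. For all $p,q\in T$ we have $H_qu_p=\kappa(q,p)u_p$.*

*Proof.* Let $q<p$ lie in $T$. Then $u_p$ is an eigenvector of $H_q$. For $p\le0$ this follows from (11). For $p\ge1$ it follows from Lemma 4(a) and Lemma 6(a),(b).

Put $Z=K_p^{-1}H_qK_p$. It is self-adjoint for $(\,,)$. It has $v_p$ as an eigenvector, because $K_pv_p$ is a multiple of $u_p$.

The operator $Z$ is a $\mathcal G$-conjugate of $N_q$. Conjugating $N_q$ by $x_j(z)$ or $y_j(z)$ adds a multiple of $E_j$ or $F_j$, and $\mathcal G$ normalizes the action of $\mathfrak g$. Hence $Z$ is a finite sum
$$Z=N_q+Z_0+\sum_{\alpha>0}(Z_\alpha+Z_{-\alpha}),$$
with $Z_0$ in the Cartan subalgebra and $Z_{\pm\alpha}\in\mathfrak g_{\pm\alpha}$. Comparing weights shows that $Z_{-\alpha}v_p=0$ for all $\alpha>0$.

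Suppose $Z_{-\alpha}\ne0$. By [K, Theorem 2.2], there is $E\in\mathfrak g_\alpha$ such that $[E,Z_{-\alpha}]$ is the Cartan element dual to $\alpha$ under the invariant form $(\cdot|\cdot)$. Then
$$0=[E,Z_{-\alpha}]v_p=(\omega_p|\alpha)\,v_p,$$
so $[\alpha:\alpha_p]=0$.

Consequently $Z$ never raises $N_p$-eigenvalues. Being self-adjoint, it never lowers them either. So $Z$ commutes with $N_p$, which means that $H_q$ commutes with $H_p$.

It follows that $H_p$ preserves $V_q\cap\ker H_q$. This space is $\mathbb Ru_q$, since $V_q\cap\ker N_q=\mathbb Rv_q$. So $u_q$ is also an eigenvector of $H_p$. The eigenvalues are given by Lemma 6(a), and the case $p=q$ is (11). $\square$

## 6. Proofs of the theorems

### Proof of Theorem 2

For $p\in W$, define
$$\Phi(p)=\Big\langle u_p,\ \prod_{q\in T}Y_q^{\,\varepsilon(q,p)\,(H_q-\kappa(q,p))}\,u_p\Big\rangle,\qquad \tilde f(p)=\Phi(p)\prod_{k\in T}z_k^{\,e_k(p)}.$$
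The $H_q$ are commuting self-adjoint operators, so $\tilde f(p)>0$.

**Step 1: $\tilde f(p)$ is the right side of (2).** Fix $p$, and put $t_q=Y_q^{\varepsilon(q,p)}$ and $\Lambda=\prod_{q\in T}t_q^{H_q}$. Multiply (9) over all $q\in W$ in increasing order. The product telescopes to
$$\Lambda=P_{-n}\,R_{1-n}(t_{1-n})\cdots R_L(t_L)\,P_L^{-1}.$$
By (7), $\langle u_p,\Lambda u_p\rangle=\Delta_p(P_{p-1}^{-1}\Lambda P_p)=M_p(\mathbf t)$, as required.

**Step 2: $\tilde f$ satisfies (1) for $1\le p\le L$.** Keep $t_q$ and $\Lambda$ as in Step 1.

Let $p-n\le r\le p$. If $\varepsilon(q,r)\ne\varepsilon(q,p)$, then $r\le q<p$. In that case $\kappa(q,r)=0$ by (3) and $H_qu_r=0$ by (11). So the same operator $\Lambda$ can be used at all these positions:
$$\Phi(r)=\langle u_r,\Lambda u_r\rangle\prod_{q\in T}t_q^{-\kappa(q,r)}\qquad(p-n\le r\le p).\tag{12}$$

The operator $P_{p-1}^{-1}$ sends
$$u_{p-n}\mapsto v_p,\qquad u_p\mapsto f(p)v_p+F_pv_p,\qquad u_r\mapsto v_r\quad(p-n<r<p).$$
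Apply (6) to $Z=J_{p-1}P_{p-1}^{-1}\Lambda P_{p-1}$, which lies in $\mathcal G\prod_{q\in T}t_q^{N_q}$. We obtain
$$\langle u_{p-n},\Lambda u_{p-n}\rangle\langle u_p,\Lambda u_p\rangle-\langle u_{p-n},\Lambda u_p\rangle^2=\prod_{q\equiv p\ (\mathrm{mod}\ n)}t_q\prod_{p-n<r<p}\langle u_r,\Lambda u_r\rangle^{-a_{rp}}.\tag{13}$$

By Lemma 6, the only eigenvalue of $H_q$ that can occur in both $u_{p-n}$ and $u_p$ is
$$\lambda_q=\begin{cases}\kappa(q,p-n)&\text{if }q<p,\\ \kappa(q,p)&\text{if }q\ge p.\end{cases}$$
Decompose both vectors into joint eigenspaces of the $H_q$, $q\in T$. These eigenspaces are mutually orthogonal, so (7) gives
$$\langle u_{p-n},\Lambda u_p\rangle=\langle u_{p-n},u_p\rangle\prod_{q\in T}t_q^{\lambda_q}=\prod_{q\in T}t_q^{\lambda_q}.$$
In both cases of the definition of $\lambda_q$,
$$2\lambda_q-\kappa(q,p-n)-\kappa(q,p)=\varepsilon(q,p)\,\eta(q,p).$$

Multiply (13) by $\prod_qt_q^{-\kappa(q,p-n)-\kappa(q,p)}$ and use (4) and (12). This gives
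$$\Phi(p-n)\Phi(p)=\prod_{q\in T}Y_q^{\,\eta(q,p)}+\prod_{p-n<r<p}\Phi(r)^{-a_{rp}}.$$
Now multiply by $\prod_kz_k^{e_k(p-n)+e_k(p)}$. By Lemma 4(b), the first term on the right becomes $1$. By additivity of the $e_k$, the second becomes $\prod_r\tilde f(r)^{-a_{rp}}$. This is (1).

**Step 3: $\tilde f=f'$ on $W$.** By Step 2, $\tilde f$ is the restriction to $W$ of the frieze with initial values $\tilde f(1-n),\dots,\tilde f(0)$. For $k\in T$, Lemma 7 and (7) give $\Phi(k)=f(k)$. Hence $\tilde f(k)=z_kf(k)=f'(k)$. Two friezes that agree on a cluster are equal. $\square$

### Proof of Theorem 1

*The formula.* Apply Theorem 2 with $z_k=2$ and $z_l=1$ for $l\ne k$. The matrix entries of $R_q^{\pm1}$ are polynomials in $f(q)$, and $f(q)=1$ whenever $t_q\ne1$. So the right side is a polynomial in the entries of $f$.

*Independence of $T$.* By (C1), it suffices to consider one mutation of $T$ at some $l\ne k$ with $b_{kl}=0$. This leaves row $k$ of the exchange matrix unchanged. The new $\mathbf g$-vector is a linear combination of the $\mathbf g$-vectors of $l$ and its neighbours [NZ, Proposition 1.3]. So $e_k$ vanishes at the new variable, and $e_k$ is unchanged too.

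*Integrality.* Let $\mathcal A^\dagger$ be the cluster algebra obtained from the seed $T$ by freezing and inverting the neighbours of $k$. It has finite type, so it has an acyclic seed [FZ2]. An acyclic cluster algebra equals its upper cluster algebra [Mu]. The Laurent phenomenon therefore gives $\mathcal A\subset\mathcal A^\dagger$.

In $\mathcal A^\dagger$ the vertex $k$ has no mutable neighbours. Hence $\mathcal A^\dagger$ is generated as a ring by the following elements.

- The variables $X_k$ and $X_k'$, on which $\mu_kf$ equals $2$ and $1$.
- The frozen variables and their inverses, on which $\mu_kf$ equals $1$.
- Cluster variables of $\mathcal A$ whose expansions in $T$ do not involve $X_k$. On these, $\mu_kf$ agrees with $f$.

If $f$ is integral, all these values are integers. So $\mu_kf$ is integral. $\square$

### Proof of Theorem 3

The quiddity entry $c_l=m_{l-1,l+1}$ is one more than the number of arc ends at $l$. Hence $c'_l=c_l+\delta_l$.

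By the diamond rule, $m_{ij}$ is the classical continuant: the determinant of the tridiagonal matrix with diagonal $c_{i+1},\dots,c_{j-1}$ and with $1$'s next to the diagonal. Expand the determinant for $m'_{ij}$ multilinearly in the $\delta_l$. The coefficient of $\delta_{l_1}\cdots\delta_{l_s}$ is the minor obtained by deleting rows and columns $l_1,\dots,l_s$. That submatrix is block diagonal, with determinant $m_{il_1}m_{l_1l_2}\cdots m_{l_sj}$.

At most four residues have $\delta_l\ne0$, and each occurs at most once strictly between $i$ and $j$. So at most $2^4$ terms are nonzero.

Every triangulation has a radius. If it has only one, that radius lies in a self-folded triangle and so is not $a$. Thus some radius survives the flip, and $r'_0=r'_n=1$.

Cut along this radius. The Ptolemy relation [FT] for the quadrilateral with vertices $0$, $j$, $n$ and the puncture gives
$$r'_j\,m'_{0n}=m'_{0j}+m'_{jn}.$$
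The frieze rules give $r'_j\bar r'_{j+1}=\bar r'_jr'_{j+1}$. So $\bar r'_j/r'_j$ is independent of $j$, and it equals $\bar r'_0=m'_{0n}$. The remaining formulas follow. $\square$

## 7. Two examples

**A non-acyclic seed.** Take type $A_3$ with middle node $3$, and let
$$f=(1,3,2,3,1,2,1,3,2)\quad\text{on }W=[-2,6].$$
The cluster $T=\{-2,2,4\}$ has an oriented triangle as its quiver. Take $k=2$ and $p=1$. Then $b_{k,-2}=-1$ and $b_{k,4}=1$, so $t_{-2}=t_4=2$. Also $e_k(1)=\kappa(-2,1)=\kappa(4,1)=1$.

On $V_1=\mathbb R^4$, the maps $\varphi_1,\varphi_3,\varphi_2$ act on the coordinate pairs $(1,2)$, $(2,3)$, $(3,4)$ respectively. Both modified factors equal $\left(\begin{smallmatrix}1&-1\\1&1\end{smallmatrix}\right)\oplus\operatorname{diag}(2,2)$. One finds
$$R_{-2}(2)\,R_{-1}R_0R_1R_2R_3\,R_4(2)\,(R_2R_3R_4)^{-1}v_1=(2,8,8,2)^{\mathsf t}.$$
Applying $(R_{-2}R_{-1}R_0)^{-1}$ gives $M_1=8$. Hence $(\mu_kf)(1)=2^{1-2}\cdot8=4$, which agrees with the flip in the hexagon.

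**A non-simply-laced type.** Take $G_2$ with $a_{12}=-3$ and $a_{21}=-1$, and let
$$f=(1,1,2,9,5,14,3,2)\quad\text{on }W=[-1,6].$$
Take $T=\{-1,0\}$, $k=-1$ and $p=5$. Then $t_0=1/8$, $e_k(5)=-1$ and $\kappa(0,5)=2$. In the seven-dimensional representation, $M_5=t_0+2t_0^2$. Thus
$$(\mu_kf)(5)=2^5\left(\tfrac18+\tfrac1{32}\right)=5.$$
Indeed, the mutated frieze is $(2,1,1,2,3,14,5,9)$.
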